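\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\usepackage{hyperref}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Shh}{\operatorname{Sh}^{\mathrm{hyp}}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Sing}{\operatorname{Sing}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\adj}{\dashv}
\newcommand{\eqv}{\simeq}
\newcommand{\too}{\longrightarrow}
\newcommand{\toot}{\rightleftarrows}
\newcommand{\into}{\hookrightarrow}
\newcommand{\maps}{\colon}
\newcommand{\spam}{\,:\!}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prp}[equation]{Proposition}
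\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ceg}[equation]{Counterexample}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title[Locally constant homotopy sheaves detect ANRs]
  {Locally constant homotopy sheaves detect absolute neighborhood retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that parametrized spaces model the locally constant
  homotopy sheaves on a metrizable space if and only if that space is
  an absolute neighborhood retract (ANR).  This gives the sharp form,
  for metrizable bases, of comparison theorems of Shulman and Lurie.
  We also prove that a completely metrizable space is an ANR if and
  only if its $\infty$-topos is locally of constant shape, if and only
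  if each of its open subsets has the shape of a CW complex.  For such
  spaces this strengthens Cauty's characterization of ANRs.  We then
  show that the metrizable spaces which are locally of constant shape
  are exactly the shape-dense subspaces of complete ANRs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

A family of homotopy types varying over a topological space $B$ can be
described as a space parametrized over $B$, or as a homotopy sheaf on
$B$.  The first description sees only the weak homotopy type of $B$,
while the second sees all of its open sets.  Shulman~\cite{shulman}
proved that the first theory embeds fully faithfully in the second,
with image the locally constant sheaves, when $B$ is a `good
ancestor'.  This means that $B$ is compactly generated, Hausdorff,
hereditarily paracompact and locally contractible, and that all its
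open subsets have the homotopy type of CW complexes.

Lurie~\cite[Appendix~A]{ha} later replaced these hypotheses by
conditions on the sheaves themselves.  He obtained the same conclusion
when $B$ is \emph{locally of singular shape}.  He also obtained a
version, with the shape of $B$ in place of its weak homotopy type,
when $B$ is merely \emph{locally of constant shape}.  These are now
the standard hypotheses; see, for instance, \cite{kv,lv,lehner}.  They
concern only maps from open subsets of $B$ to CW complexes, and so
appear to put little constraint on the point-set topology of $B$.  In
this paper we determine exactly which metrizable spaces satisfy them.
The short answer is that \emph{the comparison theorem characterizes
  absolute neighborhood retracts}.

A guide is provided by sheaves of sets.  Consider the following
conditions on a metrizable space $B$.
\begin{enumerate}
\item $B$ is locally path-connected.\label{item:lpc}
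\item The constant sheaf functor has a left adjoint which takes an
  open set to its set of path components.\label{item:pi0}
\item The constant sheaf functor has some left adjoint; that is, $B$
  is locally connected.\label{item:lc}
\end{enumerate}
The first two are equivalent, and imply the third.  The third is
weaker in general, but the Mazurkiewicz--Moore--Menger theorem says
that it implies the others when $B$ is completely metrizable.  We
will find the same pattern among the following homotopical conditions.
\begin{enumerate}\renewcommand{\theenumi}{(\alph{enumi})}
\item $B$ is an ANR.\label{item:anr}
\item Spaces parametrized over $B$ embed in homotopy sheaves on $B$,
  with image the locally constant ones.\label{item:model}
\item The same is true for spaces parametrized over \emph{some}
  homotopy type, the embedding being some right adjoint; that is, $B$
  is locally of constant shape.\label{item:some}
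\end{enumerate}
The implications
\ref{item:anr}$\Rightarrow$\ref{item:model}$\Rightarrow$\ref{item:some}
are known from the work just cited, and our results are the converses.
Theorem~\ref{thm:main} says that \ref{item:model}
implies~\ref{item:anr} for every metrizable space.
Theorem~\ref{thm:complete} says that \ref{item:some}
implies~\ref{item:anr} for every completely metrizable space, and in
particular for every locally compact metrizable space.  Without
completeness this is false, and Theorem~\ref{thm:incomplete} describes
the failure exactly: \ref{item:some} holds just when $B$ is a subspace
of a completely metrizable ANR $X$ such that $U\cap B\into U$ is a
shape equivalence for all open $U\subset X$.  None of these theorems
assumes separability, local compactness, or a bound on dimension.

The results can also be read as recognition theorems for ANRs.
Cauty~\cite{cauty:char} proved that a metrizable space is an ANR if
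all its open subsets have the \emph{homotopy type} of CW complexes.
We do not use this theorem, and we obtain a new proof of it.  For
complete spaces we show that it suffices for the open subsets to have
the \emph{shape} of CW complexes.  We also show that a locally
contractible metrizable space is an ANR exactly when its constant
sheaves are hypercomplete.  Thus the classical gap between local
contractibility and the ANR property is the gap between covers and
hypercovers.

The paper is organized as follows.  In
\S\S\ref{sec:point-set}--\ref{sec:sheaves} we collect what we need
about ANRs and homotopy sheaves.  In \S\ref{sec:comparison} we set up
the comparison over an arbitrary base, and determine when it holds for
hypersheaves.  In \S\ref{sec:anr} we prove that \ref{item:model}
implies~\ref{item:anr}.  Condition~\ref{item:some} is treated in
\S\ref{sec:complete} for complete spaces, and in
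\S\ref{sec:incomplete} in general.

Two constructions do most of the work.  The first is a sheaf on
$E\times(0,1]$, where $E$ is a Banach space containing $B$, whose
sections give maps to $B$ which move points by at most $t$ at
level~$t$.  A left adjoint to the constant sheaf functor supplies a
section over $B\times(0,1]$, and this extends to a neighborhood.  The
second construction maps an arbitrary cosheaf of homotopy types on a
complete metric space into the space itself.

The closest earlier results that we know are these.  Haine, Porta and
Teyssier~\cite{hpt} prove the comparison for hypersheaves on spaces
with a basis of weakly contractible open sets.  Land and
Volpe~\cite{lv} prove that a first countable, locally weakly
contractible space is locally of constant shape if and only if its
constant sheaves are hypercomplete, and they observe that this can
fail.  Our \S\ref{sec:comparison} is a modest extension of these
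results, by the stalk argument which Petersen~\cite{petersen} used for
cohomology; the main new material is in
\S\S\ref{sec:anr}--\ref{sec:incomplete}.  On the point-set side, the
precedents are Cauty's theorem, Kozlowski's theorem that hereditary
shape equivalences preserve ANRs~\cite{kozlowski}, and Toru\'nczyk's
enlargement of an ANR to a complete one~\cite{torunczyk}.

\section{Point-set topology}
\label{sec:point-set}

An \textbf{ANR} is a metrizable space which is a neighborhood retract
of every metrizable space containing it as a closed subset.  We use
the following standard facts; see~\cite{hu,ms}.  An ANR is locally
contractible and has the homotopy type of a CW complex, and its open
subsets are ANRs.  Every metric space embeds isometrically in a Banach
space.  A $G_\delta$ subset of a complete metric space is completely
metrizable.  Finally, by Dugundji's theorem~\cite{dugundji}, a map
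from a closed subset of a metrizable space to a Banach space extends
over the whole space.

Throughout the paper we write $T=(0,1]$.  We will recognize ANRs by
the following lemma, which is in the spirit of the criteria of
Hanner~\cite{hanner} and Nhu~\cite{nhu}.

\begin{lemma}\label{lem:criterion}
  Let $X$ be a subset of a Banach space $E$.  Suppose that there are
  an open set $N\subset E\times T$ containing $X\times T$ and a
  continuous map $r\maps N\to X$ such that $\|r(z,t)-z\|\le t$ for all
  $(z,t)\in N$.  Then $X$ is an ANR.
\end{lemma}
\begin{proof}
  Let $X$ be closed in a metric space $(Z,d)$, and extend the
  inclusion $X\into E$ to a map $g\maps Z\to E$.  For $n\ge1$ let
  \[W_n=\big\{z\in Z : d(z,X)<1/n \text{ and }
    \{g(z)\}\times[2^{-n},1]\subset N\big\}.\]
  These sets are open, since $[2^{-n},1]$ is compact.  They decrease
  with $n$, and their intersection is $X$.  Choose
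  $u_n\maps Z\to[0,1]$ equal to $0$ on $X$ and to $1$ outside $W_n$,
  and let $\tau=\sum_{n\ge1}2^{-n}u_n$.  Then $\tau$ is continuous and
  vanishes on $X$.  If $z\in W_n\setminus W_{n+1}$, then $u_m(z)=1$
  for all $m>n$, so $2^{-n}\le\tau(z)\le1$ and hence
  $(g(z),\tau(z))\in N$.

  We may therefore define $\rho\maps W_1\to X$ to be the identity on
  $X$ and $\rho(z)=r(g(z),\tau(z))$ elsewhere.  This is continuous on
  the open set $W_1\setminus X$.  It is continuous at points of $X$
  because $\|\rho(z)-g(z)\|\le\tau(z)$ for all $z\in W_1$.  Thus it is
  a neighborhood retraction.
\end{proof}

We write $[X,P]$ for the set of unbased homotopy classes of maps.
Recall from~\cite{ms} that a map $X\to X'$ is a \textbf{shape
  equivalence} if $[X',P]\to[X,P]$ is bijective for every CW complex
$P$, and that $X$ \textbf{has the shape of a CW complex} if it admits
a shape equivalence to one.  These are the notions of ordinary shape
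theory, with no higher coherence imposed.

\begin{defn}
  A subspace $B\subset X$ is \textbf{shape-dense} if $U\cap B\into U$
  is a shape equivalence for every open set $U\subset X$.
\end{defn}

\section{Homotopy sheaves on metrizable spaces}
\label{sec:sheaves}

We use the language of $\infty$-categories~\cite{htt}, so that limits,
colimits and natural transformations are homotopy coherent unless we
call them strict.  Let $\calS$ be the $\infty$-category of homotopy
types, and let $\Pi X\in\calS$ be the weak homotopy type of a space
$X$, represented by its singular complex $\Sing X$.

For a space $B$, let $\sO(B)$ be its poset of open sets and $\Sh(B)$
its $\infty$-topos of homotopy sheaves, which we call simply
\emph{sheaves}.  As in~\cite[\S4]{shulman}, this is the localization
of simplicial presheaves at the covering sieves, not at all
hypercovers.  We write $yU$ for the sheaf represented by
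$U\in\sO(B)$; thus $yB=1$ is terminal, $y\emptyset$ is initial, and
$yU\times yV\eqv y(U\cap V)$.  We write $c\maps\calS\to\Sh(B)$ for the
constant sheaf functor, whatever the space $B$, and we set
$\Gamma(B;P)=(cP)(B)$.  Then $(cP)(U)\eqv\Gamma(U;P)$ for open
$U\subset B$.  The functor $c$, and the pullback $f^*$ along a
continuous map, preserve colimits and finite limits, and we have
$f^*c\eqv c$ and $f^*yU\eqv y(f^{-1}U)$.

The following facts are all that we need about the interaction of
sheaves with point-set topology.

\begin{thm}[Lurie]\label{thm:facts}
  Let $Y$ be a metrizable space.
  \begin{enumerate}
  \item Let $R\to Y$ be a map of metrizable spaces.  For open
    $O\subset Y$, let $\Sec_R(O)$ be the simplicial set whose
    $n$-simplices are the maps $O\times\Delta^n\to R$ over $Y$.  Then
    $\Sec_R$ is a sheaf.\label{item:sec}
  \item For CW complexes $P$ there is a natural bijection
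    $\pi_0\Gamma(Y;P)\cong[Y,P]$.\label{item:classes}
  \item If $i\maps A\into Y$ is closed and $F\in\Sh(Y)$, every global
    section of $i^*F$ is homotopic to the restriction of a section of
    $F$ over an open neighborhood of $A$.\label{item:closed}
  \item The pullback functor $\Sh(Y)\to\Sh(Y\times[0,1])$ is fully
    faithful.  In particular, $\Gamma(-;P)$ takes homotopy
    equivalences to equivalences.\label{item:htpy}
  \end{enumerate}
\end{thm}

For~\ref{item:sec}, see~\cite[\S7.1.3]{htt} or~\cite[\S4]{shulman}.
Parts~\ref{item:classes} and~\ref{item:closed}
are~\cite[7.1.0.1]{htt} and~\cite[7.1.5.5--6]{htt}, and
\ref{item:htpy} is in~\cite[\S A.2]{ha}.  We first remove the
closedness hypothesis from~\ref{item:closed}.  For constant sheaves
the result is classical; compare~\cite[\S I.4]{ms}.

\begin{lemma}\label{lem:extend}
  Let $i\maps A\into Y$ be any subspace of a metrizable space, and let
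  $F\in\Sh(Y)$.  Then the map
  \[\colim_{N\supset A}\pi_0F(N)\too\pi_0\big((i^*F)(A)\big)\]
  is bijective, where $N$ runs over the open neighborhoods of $A$.
\end{lemma}
\begin{proof}
  Let $Y'=(A\times\{0\})\cup(Y\times(0,1])\subset Y\times[0,1]$, with
  projection $\pi\maps Y'\to Y$.  Since $A\times\{0\}$ is closed in
  $Y'$, a given section $\sigma_0$ of $i^*F$ extends, up to homotopy,
  to a section $\sigma'$ of $\pi^*F$ over an open neighborhood $N'$ of
  $A\times\{0\}$.  For each $a\in A$, choose an open neighborhood
  $O_a\subset Y$ and $\epsilon_a\in(0,1]$ with
  $O_a\times(0,\epsilon_a]\subset N'$.  Let $N=\bigcup_aO_a$, let
  $(\phi_a)$ be a locally finite partition of unity on $N$ subordinate
  to $(O_a)$, and put $s=\sum_a\epsilon_a\phi_a$.  Then $s>0$, and
  $\{x\}\times(0,s(x)]\subset N'$ for every $x\in N$.

  Pulling $\sigma'$ back along $x\mapsto(x,s(x))$ gives
  $\sigma\in F(N)$.  Pulling it back along $(a,u)\mapsto(a,us(a))$
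  gives a section over $A\times[0,1]$ of the pullback of $i^*F$, whose
  two ends are $\sigma_0$ and $i^*\sigma$.  By
  Theorem~\ref{thm:facts}\ref{item:htpy} this section is pulled back
  from $A$, so $\sigma_0\eqv i^*\sigma$.  This proves surjectivity.
  For injectivity, apply surjectivity to the sheaf $1\times_F1$ of
  paths between two given sections over $N$, whose formation commutes
  with restriction to $A$.
\end{proof}

We will use descent in the following form.

\begin{lemma}\label{lem:cover}
  Let $\sP$ be a poset with binary meets, and let $q\mapsto W_q$ be a
  map $\sP\to\sO(Y)$ which preserves them.  Then
  $\colim_q yW_q\eqv y(\bigcup_qW_q)$ in $\Sh(Y)$.
\end{lemma}
\begin{proof}
  The colimit in presheaves, evaluated at $O$, is the nerve of
  $\{q: O\subset W_q\}$.  This poset has binary meets, so it is empty
  or contractible.  Hence the colimit in presheaves is the sieve
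  generated by the $W_q$, whose sheafification is $y(\bigcup_qW_q)$.
\end{proof}

Finally, we need to pass from ordinary shape to its coherent version.
The argument is a homotopical form of Freyd's construction of initial
objects.

\begin{lemma}\label{lem:shape}
  A metrizable space $X$ has the shape of a CW complex if and only if
  the functor $\Gamma(X;-)\maps\calS\to\calS$ is corepresentable.
\end{lemma}
\begin{proof}
  By Theorem~\ref{thm:facts}\ref{item:classes}, $X$ has the shape of a
  CW complex just when there are $K\in\calS$ and $f\in\Gamma(X;K)$
  inducing bijections $\pi_0\Map(K,P)\cong\pi_0\Gamma(X;P)$ for all
  $P$.  This certainly holds if $\Gamma(X;-)$ is corepresentable.

  Conversely, suppose given such a pair $k=(K,f)$.  We show that it is
  initial in the $\infty$-category of pairs $(P,\xi)$ with
  $\xi\in\Gamma(X;P)$.  This $\infty$-category has finite limits,
  since $\Gamma(X;-)$ preserves them.  By surjectivity, $\Map(k,z)$ is
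  nonempty for every object $z$.  By injectivity, every endomorphism
  of $k$ has underlying map homotopic to the identity of $K$, and so
  is an equivalence.

  Now let $\alpha\maps S^n\to\Map(k,z)$ be any map, with $n\ge0$.
  Regard it as a map $k\to z^{S^n}$, and let $w\to k$ be the pullback
  of the diagonal $z\to z^{S^n}$.  Choose a map $k\to w$.  Then
  $\alpha$ becomes null-homotopic after precomposition with
  $k\to w\to k$, which is an equivalence.  So $\alpha$ is
  null-homotopic, and $\Map(k,z)$ is contractible.
\end{proof}

\section{Parametrized spaces and constant sheaves}
\label{sec:comparison}

In this section $B$ is an arbitrary topological space unless we say
otherwise.  We write $\Shh(B)\subset\Sh(B)$ for the $\infty$-topos of
hypercomplete sheaves, or \emph{hypersheaves}.  It contains the
truncated sheaves and is closed under limits, and its equivalences are
detected on stalks~\cite[A.3.9]{ha}.  Let $\calX$ be either $\Sh(B)$
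or $\Shh(B)$.  In the second case $c$ will temporarily denote the
hypercompletion of the constant sheaf functor.  An object of $\calX$
is \textbf{locally constant} if its restrictions to the members of
some open cover are in the image of $c$.

The homotopy theory of spaces parametrized over $K$ is the slice
$\calS_{/K}$.

\begin{defn}
  An adjunction $L\maps\calX\toot\calS_{/K}\spam G$ \textbf{models the
    locally constant objects} of $\calX$ if $G$ is fully faithful and
  its essential image consists precisely of those objects.
\end{defn}

\begin{thm}[{\cite[A.1.15]{ha}}]\label{thm:monodromy}
  If $c\maps\calS\to\calX$ has a left adjoint $C$, then the induced
  functor $\calX\to\calS_{/C(1)}$ and its right adjoint model the
  locally constant objects.
\end{thm}

We say that $B$ is \textbf{locally of constant shape} if this
hypothesis holds for $\calX=\Sh(B)$.  (One also says that the
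$\infty$-topos $\Sh(B)$ is locally contractible.)

\begin{lemma}\label{lem:unit}
  Let $L\maps\calX\toot\calS_{/K}\spam G$ be an adjunction.  It models
  the locally constant objects if and only if $L(1)$ is terminal and
  the unit
  \begin{equation}\label{eq:unit}
    cP\too GL(cP)\eqv G(K\times P)
  \end{equation}
  is an equivalence for all $P\in\calS$.  In this case, the composite
  of $L$ with the forgetful functor $\calS_{/K}\to\calS$ is left
  adjoint to $c$.
\end{lemma}
\begin{proof}
  Since $cP$ is the colimit of the constant $P$-indexed diagram at
  $1$, we have $L(cP)\eqv K\times P$ whenever $L(1)$ is terminal.  If
  $G$ is fully faithful, then $L(1)\eqv LG(1)$ is terminal, and the
  unit is an equivalence at every object in the image of $G$.  This
  gives `only if'.

  The composite $C$ of $L$ with the forgetful functor is always left
  adjoint to $P\mapsto G(K\times P)$.  So if the stated conditions
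  hold, then $C\adj c$, and $L$ is the induced functor
  $\calX\to\calS_{/C(1)}$.  Now apply Theorem~\ref{thm:monodromy}.
\end{proof}

\begin{prp}\label{prp:lcs}
  For a metrizable space $B$, the following are equivalent.
  \begin{enumerate}
  \item For some $K\in\calS$, some adjunction $\Sh(B)\toot\calS_{/K}$
    models the locally constant sheaves.
  \item $B$ is locally of constant shape.
  \item Every open subset of $B$ has the shape of a CW complex.
  \end{enumerate}
\end{prp}
\begin{proof}
  The first two are equivalent by Theorem~\ref{thm:monodromy} and
  Lemma~\ref{lem:unit}.  The second says that $\Map(F,c-)$ is
  corepresentable for every sheaf $F$.  The sheaves $F$ with this
  property are closed under colimits, so it suffices to consider
  $F=yU$.  Since $\Map(yU,cP)\eqv\Gamma(U;P)$, we conclude by
  Lemma~\ref{lem:shape}.
\end{proof}

We now turn to the adjunction which involves the base space itself.
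By a \textbf{cosheaf} on $B$ we mean a colimit-preserving functor
$C\maps\Sh(B)\to\calS$, and we abbreviate $C(yU)$ to $C(U)$.  Since
$\Sh(B)$ is a localization of presheaves, cosheaves form a full
subcategory of the functors $\sO(B)\to\calS$.  For any space $B$, the
functor $U\mapsto\Pi U$ is a cosheaf; see~\cite{di}
or~\cite[A.3.2]{ha}.  It therefore induces an adjunction
\[\iota^\star\maps\Sh(B)\toot\calS_{/\Pi B}\spam\iota_\star,
  \qquad (\iota_\star Z)(U)=\Map_{/\Pi B}(\Pi U,Z).\]

\begin{rmk}
  When $B$ is a good ancestor, this is the derived adjunction
  of~\cite[\S5]{shulman}, since the left Quillen functor there takes
  $yU$ to the space $U$ over $B$.  The main theorem
  of~\cite[\S\S5--6]{shulman} says that for such $B$ it models the
  locally constant sheaves.
\end{rmk}

Each $Z\in\calS_{/\Pi B}$ is the limit of its fiberwise Postnikov
tower, and $\iota_\star$ preserves limits and truncated objects.  Thus
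$\iota_\star Z$ is always a hypersheaf, and
$\iota^\star\adj\iota_\star$ restricts to an adjunction between
$\Shh(B)$ and $\calS_{/\Pi B}$.

Following~\cite{lv}, we call $B$ \textbf{locally weakly contractible}
if every open neighborhood $U$ of a point contains an open
neighborhood $V$ of that point such that $\Pi V\to\Pi U$ is
null-homotopic.  Every locally contractible space has this property,
as does every space with a basis of weakly contractible open sets,
which is the hypothesis of~\cite{hpt}.

\begin{thm}\label{thm:hyper}
  Let $B$ be any topological space.
  \begin{enumerate}
  \item The adjunction $\iota^\star\adj\iota_\star$ models the locally
    constant objects of $\Shh(B)$ if and only if $B$ is locally weakly
    contractible.\label{item:hyper}
  \item It models the locally constant objects of $\Sh(B)$ if and only
    if $B$ is locally weakly contractible and every constant sheaf on
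    $B$ is hypercomplete.\label{item:cech}
  \end{enumerate}
\end{thm}
\begin{proof}
  In both cases the target of~\eqref{eq:unit} is the hypersheaf
  $U\mapsto\Map(\Pi U,P)$, and the stalk of~\eqref{eq:unit} at $b$ is
  the inclusion of constant maps
  \begin{equation}\label{eq:stalk}
    P\too\colim_{U\ni b}\Map(\Pi U,P).
  \end{equation}
  A map into a hypersheaf is an equivalence just when its source is a
  hypersheaf and it is an equivalence on stalks.  So by
  Lemma~\ref{lem:unit}, it suffices to show that $B$ is locally weakly
  contractible if and only if all the maps~\eqref{eq:stalk} are
  equivalences.

  If they are, take $P=\Pi U$.  The germ at $b$ of the identity map is
  then homotopic to a constant germ, so $\Pi V\to\Pi U$ is
  null-homotopic for some $V\ni b$.

  For the converse, evaluation at $b$ is a retraction
  of~\eqref{eq:stalk}.  Its fiber over $x\in P$ is the filtered
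  colimit of the based mapping spaces $\Map_*((\Pi U,b),(P,x))$.  A
  based map which is freely null-homotopic is null-homotopic as a
  based map, since the action of the fundamental group fixes the
  constant map.  Hence every term of this colimit maps
  null-homotopically to a later term, and the colimit is contractible.
\end{proof}

\section{The base space is an ANR}
\label{sec:anr}

We now want to turn a left adjoint of $c$ into a neighborhood
retraction.  Let $B$ be metrizable, and fix an embedding of $B$ in a
Banach space $E$.  We write
\[Y=E\times T,\qquad A=B\times T,\]
with inclusion $i\maps A\into Y$ and projection $p\maps A\to B$.

Let $\sQ$ be the set of pairs $q=(V,I)$ of open sets $V\subset E$ and
$I\subset T$ such that
\begin{equation}\label{eq:small}
  \|v-v'\|\le t\qquad\text{for all $v,v'\in V$ and $t\in I$},
\end{equation}
ordered by inclusion in both variables, and let $W_q=V\times I$.  Then
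$\sQ$ has binary meets, which are preserved by $q\mapsto W_q$, and the
sets $W_q$ cover $Y$.  For any functor $C\maps\sO(B)\to\calS$ we
define a sheaf on $Y$ by
\[F_C=\colim_{q=(V,I)\in\sQ}\;yW_q\times cC(V\cap B).\]
Its restriction to $A$ is
\[i^*F_C\eqv\colim_{q=(V,I)\in\sQ}\;y(W_q\cap A)\times cC(V\cap B).\]

Suppose given a natural transformation $\eta_U\maps yU\to cC(U)$ of
functors $\sO(B)\to\Sh(B)$.  Since $W_q\cap A\subset p^{-1}(V\cap B)$,
we have maps of sheaves on $A$
\begin{equation}\label{eq:local}
  y(W_q\cap A)\too p^*y(V\cap B)\xrightarrow{\;p^*\eta\;}cC(V\cap B),
\end{equation}
natural in $q$.  Their graphs are natural maps
$y(W_q\cap A)\to y(W_q\cap A)\times cC(V\cap B)$.  By
Lemma~\ref{lem:cover} the colimit of the sources is terminal, so the
colimit of these graphs is a global section
\begin{equation}\label{eq:sigma}
  \sigma_\eta\maps 1\too i^*F_C.
\end{equation}

The next lemma converts sections of $F_C$ into continuous maps.  In
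this section we only need it for $X=B$; the general case will be used
in \S\ref{sec:incomplete}.  Closures are taken in $E$.

\begin{lemma}\label{lem:realize}
  Let $B\subset X\subset E$, and suppose given maps
  $C(V\cap B)\to\Pi(\overline V\cap X)$ which are natural in
  $V\in\sO(E)$.  If $F_C$ has a section over an open set $N\subset Y$,
  then there is a continuous map $r\maps N\to X$ with
  $\|r(z,t)-z\|\le t$ for all $(z,t)\in N$.
\end{lemma}
\begin{proof}
  Consider the following space over $Y$:
  \[R=\big\{(z,t,x)\in Y\times X : \|x-z\|\le t\big\}.\]
  For $q=(V,I)\in\sQ$, condition~\eqref{eq:small} gives
  $W_q\times(\overline V\cap X)\subset R$.  Hence a singular simplex
  $\Delta^n\to\overline V\cap X$ determines a map
  $W_q\times\Delta^n\to R$ over $Y$.  This defines maps of simplicial
  presheaves
  \[yW_q\times\Sing(\overline V\cap X)\too\Sec_R,\]
  which form a strict cocone on $\sQ$.  By
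  Theorem~\ref{thm:facts}\ref{item:sec} the target is a sheaf, so by
  sheafifying we obtain a cocone
  \[yW_q\times cC(V\cap B)\too yW_q\times c\Pi(\overline V\cap X)
    \too\Sec_R\]
  in $\Sh(Y)$, and thus a map $F_C\to\Sec_R$.  It follows that
  $\Sec_R(N)$ is nonempty.  A vertex of it is a continuous section of
  $R$ over $N$, whose last coordinate is the required map $r$.
\end{proof}

Recall from~\cite[\S A.4]{ha} that $B$ is \textbf{locally of singular
  shape} if, for every open $U\subset B$ and every $P\in\calS$, the
map $|\Sing U|\to U$ induces an equivalence on $\Gamma(-;P)$.

\begin{thm}\label{thm:main}
  For a metrizable space $B$, the following are equivalent.
  \begin{enumerate}
  \item $B$ is an ANR.\label{item:m1}
  \item Every open subset of $B$ has the homotopy type of a CW
    complex.\label{item:m2}
  \item $B$ is locally of singular shape.\label{item:m3}
  \item The functor $\iota_\star\maps\calS_{/\Pi B}\to\Sh(B)$ is fully
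    faithful, and its essential image consists of the locally constant
    sheaves.\label{item:m4}
  \end{enumerate}
\end{thm}
\begin{proof}
  We recalled \ref{item:m1}$\Rightarrow$\ref{item:m2} in
  \S\ref{sec:point-set}.  Under~\ref{item:m2} each $|\Sing U|\to U$ is
  a homotopy equivalence, which gives~\ref{item:m3}
  by~\cite[A.4.11]{ha}.  The implication
  \ref{item:m3}$\Rightarrow$\ref{item:m4} is Lurie's
  theorem~\cite[A.4.19]{ha}.

  Now assume~\ref{item:m4}.  By Lemma~\ref{lem:unit}, the cosheaf
  $\Pi$ is left adjoint to $c$.  The unit of this adjunction gives a
  natural transformation $\eta_U\maps yU\to c\Pi U$, and hence a
  section $\sigma_\eta$ of $i^*F_\Pi$ as in~\eqref{eq:sigma}.  By
  Lemma~\ref{lem:extend}, $F_\Pi$ has a section over an open
  neighborhood $N$ of $B\times T$.  Apply Lemma~\ref{lem:realize} with
  $X=B$, using the maps $\Pi(V\cap B)\to\Pi(\overline V\cap B)$
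  induced by inclusion.  We obtain $r\maps N\to B$ with
  $\|r(z,t)-z\|\le t$, so $B$ is an ANR by Lemma~\ref{lem:criterion}.
\end{proof}

The implication \ref{item:m2}$\Rightarrow$\ref{item:m1}, which we have
recovered along the way, is the theorem of~\cite{cauty:char}.

\begin{cor}\label{cor:hyper}
  For a locally weakly contractible metrizable space $B$, the
  following are equivalent.
  \begin{enumerate}
  \item $B$ is an ANR.\label{item:h1}
  \item Every open subset of $B$ has the shape of a CW
    complex.\label{item:h2}
  \item Every constant sheaf on $B$ is hypercomplete.\label{item:h3}
  \end{enumerate}
\end{cor}
\begin{proof}
  Clearly \ref{item:h1} implies~\ref{item:h2}.  Under~\ref{item:h2},
  the functor $c$ preserves limits by Proposition~\ref{prp:lcs}.  So
  $cP$ is the limit of the truncated sheaves $c(\tau_{\le n}P)$, which
  gives~\ref{item:h3}.  Finally, \ref{item:h3} implies~\ref{item:h1}
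  by Theorem~\ref{thm:hyper}\ref{item:cech} and
  Theorem~\ref{thm:main}.
\end{proof}

Thus the failure of hypercompleteness observed in~\cite{lv} occurs for
\emph{every} locally contractible metrizable space which is not an
ANR, such as Borsuk's compact example~\cite{borsuk}.  Here is another
instance.

\begin{ceg}
  Cauty~\cite{cauty:linear} constructed a metrizable topological
  vector space $B$ which is not an absolute retract.  Being
  contractible, it is not an ANR either.  The translates of the
  balanced open neighborhoods of zero form a basis of contractible
  open sets, so $B$ satisfies every condition in the definition of a
  good ancestor except the one on CW homotopy types.  By
  Theorems~\ref{thm:hyper} and~\ref{thm:main}, parametrized spaces
  over $B$ model the locally constant objects of $\Shh(B)$, but not
  those of $\Sh(B)$.

  Moreover, by Theorem~\ref{thm:main}\ref{item:m3} there are an open
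  set $U\subset B$ and a homotopy type $P$ such that $|\Sing U|\to U$
  does not induce an equivalence on $\Gamma(-;P)$.  This map is
  therefore a weak equivalence, between spaces with bases of
  contractible open sets, along which pullback of locally constant
  sheaves is not fully faithful.  It is shown in~\cite{hpt} that this
  cannot happen for hypersheaves, and a failure for sheaves is
  anticipated there.
\end{ceg}

\section{Complete base spaces}
\label{sec:complete}

Suppose now that $c$ has a left adjoint $C$, but that we do not know
$C$ to be $\Pi$.  We still have the section~\eqref{eq:sigma}, but to
apply Lemma~\ref{lem:realize} we must map the abstract homotopy types
$C(U)$ into the base space.  For a complete space this can be done for
every cosheaf.  The method is successive approximation, as in
Michael's selection theorem~\cite{michael}; for cosheaves of sets,
compare~\cite{funk}.

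\begin{prp}\label{prp:cosheaf}
  Let $C$ be a cosheaf on a completely metrizable space $X$.  Then
  there is a natural transformation $C(U)\to\Pi(\overline U)$ of
  functors $\sO(X)\to\calS$, where $\overline U$ is the closure of $U$
  in $X$.
\end{prp}
\begin{proof}
  Fix a complete metric on $X$.  By~\cite[4.2.4.4]{htt} we may
  represent $C$ by a strict functor $M$ from $\sO(X)$ to $k$-spaces,
  which we take to be cofibrant in the projective model structure.
  Since $C$ preserves initial objects, $M(\emptyset)=\emptyset$.  Say
  that a point of $M(X)$ is \emph{carried by} $U$ if it is in the
  image of $M(U)\to M(X)$.  Thus every point is carried by $X$, and
  none by $\emptyset$.  It suffices to construct a continuous map
  $f\maps M(X)\to X$ which takes points carried by $U$ into
  $\overline U$, since $f$ then induces strictly natural maps
  $M(U)\to\overline U$.

  For $n\ge1$, let $\sP_n$ be the poset of open subsets of $X$ of
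  diameter at most $1/n$, including $\emptyset$.  Form the
  Bousfield--Kan homotopy colimit
  \[H_n(U)=\hocolim_{V\in\sP_n}M(U\cap V).\]
  A point of $H_n(U)$ is given by a chain
  $V_0\subsetneq\dots\subsetneq V_k$ in $\sP_n$, an interior point of
  $\Delta^k$, and a point $m\in M(U\cap V_0)$.  There are two strictly
  natural continuous maps out of this space: the map
  $\lambda\maps H_n(U)\to|\sP_n|$ to the realization of the nerve,
  which forgets $m$, and the map $\mu\maps H_n(U)\to M(U)$, which
  takes the image of $m$.  By Lemma~\ref{lem:cover} and the cosheaf
  property, $\mu$ is a weak equivalence.  Since $M$ is cofibrant and
  every diagram is fibrant, there is consequently a strict natural
  transformation $\theta_n\maps M\to H_n$.  Evaluating at $X$, we
  obtain continuous maps
  \[\phi_n=\lambda\theta_n\maps M(X)\to|\sP_n|
    \qquad\text{and}\qquad
    e_n=\mu\theta_n\maps M(X)\to M(X).\]
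  For $x\in M(X)$, let $v_n(x)\in\sP_n$ be the smallest vertex of the
  open simplex containing $\phi_n(x)$.  We claim that
  \begin{equation}\label{eq:carried}
    \text{if $x$ is carried by $U$, then $e_n(x)$ is carried by
      $U\cap v_n(x)$.}
  \end{equation}
  Indeed, let $x$ be the image of $\tilde x\in M(U)$, and let
  $\theta_n(\tilde x)\in H_n(U)$ be given by a chain beginning with
  $V_0$, an interior point of a simplex, and $m\in M(U\cap V_0)$.  By
  naturality, $v_n(x)=V_0$ and $e_n(x)$ is the image of $m$.

  Now for $x\in M(X)$, define
  \[x_0=x,\qquad x_n=e_n(x_{n-1}),\qquad O_n(x)=v_n(x_{n-1}).\]
  If $x$ is carried by $U$, then by~\eqref{eq:carried} and induction,
  $x_n$ is carried by $U\cap O_1(x)\cap\dots\cap O_n(x)$.  These sets
  are therefore nonempty.  They decrease, and their diameters tend to
  zero, so by completeness their closures have a common point.  It
  follows that $\bigcap_n\overline{O_n(x)}$ consists of a single point
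  $f(x)$, and that $f(x)\in\overline U$ whenever $x$ is carried by
  $U$.

  It remains to see that $f$ is continuous.  Fix $x$ and $n$.  The
  points $x'$ for which $\phi_ne_{n-1}\cdots e_1(x')$ lies in the open
  star of the vertex $O_n(x)$ form an open neighborhood of $x$.  For
  such $x'$, the set $O_n(x)$ belongs to the chain whose smallest
  member is $O_n(x')$, so $O_n(x')\subset O_n(x)$.  Thus $f(x)$ and
  $f(x')$ both lie in $\overline{O_n(x)}$, and are at distance at most
  $1/n$.
\end{proof}

\begin{thm}\label{thm:complete}
  For a completely metrizable space $B$, the following are equivalent.
  \begin{enumerate}
  \item $B$ is an ANR.
  \item For some $K\in\calS$, some adjunction $\Sh(B)\toot\calS_{/K}$
    models the locally constant sheaves.
  \item $B$ is locally of constant shape.
  \item Every open subset of $B$ has the shape of a CW complex.
  \end{enumerate}
\end{thm}
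\begin{proof}
  The last three are equivalent by Proposition~\ref{prp:lcs}, and the
  first implies the last.  So let $C$ be left adjoint to $c$, with
  unit $\eta$, and use the notation of \S\ref{sec:anr}.
  By~\eqref{eq:sigma} and Lemma~\ref{lem:extend}, the sheaf $F_C$ has
  a section over an open neighborhood $N$ of $B\times T$.  Being a
  left adjoint, $C$ is a cosheaf.  Since the closure of $V\cap B$ in
  $B$ is contained in $\overline V\cap B$,
  Proposition~\ref{prp:cosheaf} gives maps
  $C(V\cap B)\to\Pi(\overline V\cap B)$ natural in $V\in\sO(E)$.
  Lemmas~\ref{lem:realize} and~\ref{lem:criterion}, with $X=B$, now
  show that $B$ is an ANR.
\end{proof}

In particular, for completely metrizable spaces Lurie's two hypotheses
coincide.  We also note that the last condition need only be checked
on a suitable basis.

\begin{cor}
  Suppose that a completely metrizable space $B$ has a basis, closed
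  under binary intersections, whose members have the shape of CW
  complexes.  Then $B$ is an ANR.
\end{cor}
\begin{proof}
  By Lemma~\ref{lem:cover}, for any open $U$ the functor $\Gamma(U;-)$
  is the limit of the functors $\Gamma(V;-)$ over the basic open sets
  $V\subset U$.  A limit of corepresentable functors on $\calS$ is
  corepresentable, so we may apply Lemma~\ref{lem:shape} and
  Theorem~\ref{thm:complete}.
\end{proof}

\section{Incomplete base spaces}
\label{sec:incomplete}

Completeness cannot be omitted from Theorem~\ref{thm:complete}.  In
fact, a space which is locally of constant shape may have no
nonconstant paths at all, without being discrete.

\begin{ceg}\label{ceg:bernstein}
  Let $B$ be a Bernstein subset of the Hilbert space $\ell^2$, so that
  neither $B$ nor its complement contains a Cantor set.  We use the
  fact that every uncountable Polish space contains a Cantor set;
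  see~\cite{kechris} for this and for the existence of $B$.  It
  follows that $B$ is dense, hence has no isolated points, and that
  every path in $B$ is constant.  So $B$ is not an ANR.

  We claim that $B$ is shape-dense in $\ell^2$.  Let $N\subset U$ be
  open subsets of $\ell^2$ with $U\cap B\subset N$.  Then
  $S=U\setminus N$ is a Polish space disjoint from $B$, so it is
  countable.  Given $g\maps(D^n,S^{n-1})\to(U,N)$, the set of
  differences $S-g(D^n)$ is $\sigma$-compact, so it has empty interior
  by Baire's theorem.  For a sufficiently small vector $v$ outside
  this set, the maps $g+sv$ with $0\le s\le1$ form a homotopy of pairs
  from $g$ to a map into $N$.  Thus $N\into U$ is a weak equivalence
  of ANRs, hence a homotopy equivalence.  By Lemma~\ref{lem:extend}
  and Theorem~\ref{thm:facts}\ref{item:classes}, we conclude that
  \[[U,P]\cong\colim_N\,[N,P]\cong[U\cap B,P]\]
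  for every CW complex $P$, as claimed.  So every open subset of $B$
  has the shape of a CW complex, and $B$ is locally of constant shape.
\end{ceg}

Our last theorem says that all examples arise in this way, by removing
from a complete ANR a set which shape theory cannot see.

\begin{thm}\label{thm:incomplete}
  A metrizable space $B$ is locally of constant shape if and only if
  it is a shape-dense subspace of a completely metrizable ANR $X$.  In
  this case, spaces parametrized over $X$ model the locally constant
  sheaves on $B$.
\end{thm}
\begin{proof}
  If $B$ is shape-dense in an ANR $X$, then each open set $U\cap B$ of
  $B$ has the shape of the CW complex $|\Sing U|$.  So $c$ has a left
  adjoint $C$ by Proposition~\ref{prp:lcs}.  We have $C(B)\eqv\Pi X$,
  since both corepresent $[B,-]$ on the homotopy category, and the
  last statement follows from Theorem~\ref{thm:monodromy}.

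  Conversely, let $C$ be left adjoint to $c\maps\calS\to\Sh(B)$, with
  unit $\eta$, and use the notation of \S\ref{sec:anr}.  By
  Lemma~\ref{lem:extend}, there are an open set $N\supset B\times T$
  and a section $\sigma\in F_C(N)$ whose restriction to $A$ is
  homotopic to $\sigma_\eta$.  Define
  \[X=\big\{z\in\overline B : \{z\}\times T\subset N\big\}.\]
  This contains $B$.  It is the intersection of $\overline B$ with the
  open sets $\{z\in E:\{z\}\times[1/n,1]\subset N\}$, so it is a
  $G_\delta$ in $E$ and hence completely metrizable.  Composing $C$
  with restriction of sheaves from $X$ to $B$ gives a cosheaf $D$ on
  $X$, with $D(U)=C(U\cap B)$.  Proposition~\ref{prp:cosheaf} provides
  natural maps
  \[C(V\cap B)=D(V\cap X)\too\Pi(\overline V\cap X),
    \qquad V\in\sO(E).\]
  Since $X\times T\subset N$, Lemmas~\ref{lem:realize}
  and~\ref{lem:criterion} show that $X$ is an ANR.

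  It remains to prove that $B$ is shape-dense in $X$.  By
  Theorem~\ref{thm:main} and Lemma~\ref{lem:unit}, the cosheaf $\Pi$
  on $X$ is left adjoint to $c$.  Hence for open $U\subset X$, the
  restriction map $\Gamma(U;-)\to\Gamma(U\cap B;-)$ is corepresented
  by a map
  \[a_U\maps D(U)\too\Pi U,\]
  natural in $U$.  By Theorem~\ref{thm:facts}\ref{item:classes} it
  suffices to show that $a_U$ is an equivalence.  We will use $\sigma$
  to construct an inverse.

  Consider the open subset
  \[N_U=\big\{(z,t)\in X\times T : t<d(z,X\setminus U)\big\}\]
  of $X\times T$, where $d$ is the distance in $E$ and
  $d(z,\emptyset)=\infty$.  It increases with $U$.  The projection
  $N_U\to U$ has intervals as fibers, and has the section
  $z\mapsto(z,\min\{1,d(z,X\setminus U)/2\})$.  So it is a homotopy
  equivalence, as is its restriction $N_U\cap A\to U\cap B$.  We
  therefore have equivalences
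  \begin{equation}\label{eq:tube}
    \Gamma(U;P)\eqv\Gamma(N_U;P)
    \qquad\text{and}\qquad
    \Gamma(U\cap B;P)\eqv\Gamma(N_U\cap A;P),
  \end{equation}
  natural in $U$ and $P$ and compatible with restriction.

  Let $F'$ be the restriction of $F_C$ to $X\times T$.  If $q=(V,I)$
  and $W_q$ meets $N_U$, then~\eqref{eq:small} implies
  $V\cap X\subset U$.  Thus for each $q$, either
  $W_q\cap N_U=\emptyset$ or $V\cap U=V\cap X$.  Consequently the
  natural map
  \[\colim_q\;y(W_q\cap N_U)\times cD(V\cap U)\too
    \colim_q\;y(W_q\cap N_U)\times cD(V\cap X)\]
  is an equivalence.  Its target is $yN_U\times F'$, and its source
  maps naturally to $cD(U)$.  We obtain maps
  \[\beta_U\maps yN_U\xrightarrow{\;(1,\sigma)\;}yN_U\times F'\too cD(U)\]
  of sheaves on $X\times T$, natural in $U$.  By the first equivalence
  in~\eqref{eq:tube} and the adjunction $\Pi\adj c$, they correspond
  to a natural transformation $b_U\maps\Pi U\to D(U)$.

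  Now fix $U$, and restrict $\beta_U$ to $A$, where $\sigma$ becomes
  $\sigma_\eta$.  Over $W_q\cap N_U\cap A$, the map~\eqref{eq:local}
  factors through the component of $\eta$ at $V\cap U\cap B$,
  naturally in $q$.  So the restriction of $\beta_U$ is the map out of
  $y(N_U\cap A)\eqv\colim_qy(W_q\cap N_U\cap A)$ given by the cocone
  \[y(W_q\cap N_U\cap A)\to p^*y(V\cap U\cap B)
    \xrightarrow{p^*\eta}cC(V\cap U\cap B)\to cC(U\cap B).\]
  By naturality of $\eta$, this map is
  \[y(N_U\cap A)\too p^*y(U\cap B)\xrightarrow{\;p^*\eta\;}cC(U\cap B).\]
  Under the second equivalence in~\eqref{eq:tube} it corresponds to
  $\eta_{U\cap B}$, whose adjunct is the identity of $D(U)$.  By the
  definition of $a_U$, this says that $b_Ua_U\eqv\mathrm{id}$.

  Finally, $ab$ is an endomorphism of the cosheaf $\Pi$ on $X$.  The
  space of such endomorphisms is equivalent to the space of
  endomorphisms of its right adjoint $c$.  Since $c$ preserves
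  colimits and $\calS$ is freely generated under colimits by a point,
  the latter space is $\Map(1,1)$, which is contractible.  Hence
  $ab\eqv\mathrm{id}$ as well, and each $a_U$ is an equivalence.
\end{proof}

\begin{rmk}
  The parameter space really does change.  In
  Counterexample~\ref{ceg:bernstein} we may take $X=\ell^2$, so the
  locally constant sheaves on $B$ form a single copy of $\calS$.  On
  the other hand, $\Pi B$ is discrete, so the spaces parametrized over
  $B$ form a product of copies of $\calS$, one for each point of $B$.
\end{rmk}

\end{document}
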